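\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\bL}{\bar L}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Fixed points of smoothing transforms on groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the distributional equation
$(X(x))_{x\in G}\eqd(C(x)+\sum_{s\in S}T_s(x)X(xs))_{x\in G}$
for a non-negative, translation invariant random field on a group $G$. The coefficients are i.i.d.\ over the sites, but the summands are dependent. On every group of exponential growth, and for positive square integrable weights, we find necessary and sufficient conditions for the existence of a non-trivial solution, both with and without the term $C$ and including all critical cases. In particular, the discrete-time smoothing and potlatch processes on such a group always have non-trivial invariant measures, even when none has finite mean. For these processes this answers the question which led Durrett and Liggett to the smoothing transform. We also show that the Derrida--Spohn formula for the free energy of directed polymers extends from trees to all these groups.
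\end{abstract}

\section{Introduction}

Fix a countable group $G$ with unit $e$, a finite set $S\subset G$ and a vector $(C,T)=(C,(T_s)_{s\in S})$ of non-negative random variables. Let $(C(x),T(x))$, $x\in G$, be independent copies of this vector. Our subject is the equation
\begin{equation}\label{eq:FP}
\big(X(x)\big)_{x\in G}\ \eqd\ \Big(C(x)+\sum_{s\in S}T_s(x)X(xs)\Big)_{x\in G}
\end{equation}
for a random field $X$ independent of the coefficients. A \emph{fixed point} is a law on $[0,\infty)^G$ that solves \eqref{eq:FP} and is invariant under left translations. We write $\F(C,T)$ for the set of fixed points and do not distinguish between a field and its law. If $C=0$, the equation is \emph{homogeneous} and the zero field is its \emph{trivial} fixed point. Three examples explain the interest in \eqref{eq:FP}.

\begin{example}[The classical smoothing transform]\label{ex:tree}
If the $X(s)$, $s\in S$, are independent, then the marginal law of a fixed point solves
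\begin{equation}\label{eq:classical}
X\eqd C+\sum_{s\in S}T_sX_s
\end{equation}
with i.i.d.\ copies $X_s$ of $X$. This is the natural situation when $S$ freely generates a free semigroup.
\end{example}

\begin{example}[Smoothing and potlatch processes]\label{ex:HL}
Let $C=0$ and $T_s=\xi\mu(s)$, where $\mu$ is a probability measure with support $S$ and $\xi>0$ has mean one. At each time step, every site replaces its value by an average over its neighbours and multiplies the result by a fresh copy of $\xi$. This is the discrete-time form of the generalized smoothing process of Holley and Liggett \cite{HL}, whose dual is the potlatch process. Its translation invariant stationary laws form the set $\F(0,T)$.
\end{example}

\begin{example}[Directed polymers and growing interfaces]\label{ex:polymer}
Iterating the homogeneous transform from $X\equiv1$ produces the partition function $Z_n$ of a directed polymer on the Cayley graph of $(G,S)$. The logarithm of the field follows a discrete KPZ dynamics. A positive element of $\F(0,e^{-a}T)$ is an interface that moves at speed $a$ and whose heights, not only their differences, are stationary in the moving frame.
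\end{example}

Equation \eqref{eq:classical} is governed by the function $m(\theta)=\E\sum_sT_s^\theta$. Durrett and Liggett \cite{DL} showed that, degenerate cases apart, the homogeneous equation has a non-trivial solution exactly when $\min_{[0,1]}m\le1$; see \cite{Liu,ABM} for extensions. Alsmeyer and Meiners \cite{AM} proved that this condition is also necessary for the inhomogeneous equation, and raised the question of the critical case $\min_{[0,1]}m=1$. Under moment assumptions they obtained a solution when the minimum is attained below $1/5$. Buraczewski and Kolesko \cite{BK} replaced $1/5$ by $1$ and determined the tail of the minimal solution. Non-critical tails are treated in \cite{JO}.

Durrett and Liggett studied \eqref{eq:classical} as a guide to spatial systems such as Example \ref{ex:HL}. The basic question stated in their paper is whether a particle system that has no invariant measure of finite mean has one of infinite mean. The methods for \eqref{eq:classical} do not reach \eqref{eq:FP}. As soon as different paths merge, there is no closed equation for the marginal law, and no many-to-one formula that reduces the problem to a random walk.

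For polymers on trees, the free energy is $\min_{0<\theta\le1}\theta^{-1}\log m(\theta)$, a formula that goes back to Derrida and Spohn \cite{DS}. Comets and Vargas \cite{CV} bounded the free energy on $\Z^d$ by those of trees built from $n$-step partition functions. These bounds become exact as $n\to\infty$ \cite{CV,LW}, but the proofs use the polynomial volume growth of $\Z^d$. Weak and strong disorder on general graphs are studied by Cosco, Seroussi and Zeitouni \cite{CSZ}.

We show that exponential growth of the group can take the place of independence. With $m(\theta)$ defined as the growth rate of the fractional moments of \cite{CV}, the Durrett--Liggett criterion holds unchanged (Theorem \ref{thm:hom}). The inhomogeneous equation is solvable if and only if $\min m<1$ or $\min m=1<m(1)$ (Theorem \ref{thm:inhom}). The free energy is given by the tree formula (Theorem \ref{thm:free}). No hyperbolicity, non-amenability or symmetry is assumed. Thus the results cover products of free groups with $\Z^d$, lattices of higher rank and lamplighter groups alike.

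Section \ref{sec:paths} sets up the model, and Section \ref{sec:results} states the theorems. Section \ref{sec:moments} contains a localization lemma, from which the necessity of $\min m\le1$ is derived in Section \ref{sec:nec}. Section \ref{sec:cap} introduces a capped version of the dynamics, our substitute for the barriers used with branching random walks. The cases $m(1)>1$ and $m(1)=\min m=1$ are analysed in Sections \ref{sec:above} and \ref{sec:one}, and the fixed points are constructed in Section \ref{sec:construct}. We return to the examples in Section \ref{sec:appl} and close with some remarks.

\section{Iterating the equation: weighted paths}\label{sec:paths}

Unless stated otherwise, we assume that
\begin{gather}
T_s>0\text{ a.s.\quad and\quad}\E T_s^2<\infty\qquad(s\in S),\tag{A1}\label{A1}\\
\lim_{n\to\infty}|S^n|^{1/n}>1.\tag{A2}\label{A2}
\end{gather}
Here $S^n\subset G$ is the set of products of $n$ elements of $S$. If $S$ generates $G$ as a semigroup, \eqref{A2} says that $G$ has exponential growth. The letters $K$ and $\delta$ denote finite positive constants that may change from line to line.

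Let $\V:=\Z\times G$ and $o:=(0,e)$. For $v=(n,x)$, call $|v|:=n$ the generation of $v$ and put $vs:=(n+1,xs)$. Attach i.i.d.\ copies $(C(v),T(v))$ of $(C,T)$ to the vertices, and let $\A_n$ be generated by those with $0\le|v|<n$. For a function $\Psi$ of the coefficients, $[\Psi]_v$ is the same function of the coefficients translated so that $v$ takes the role of $o$.

A path $\pi$ from $u$ with steps $s_1,\dots,s_n\in S$ visits $\pi_k:=us_1\cdots s_k$ and has weight $T(\pi):=\prod_{k<n}T_{s_{k+1}}(\pi_k)$. Let $L(u,v)$ be the total weight of all paths from $u$ to $v$, and put
\begin{gather*}
L(v):=L(o,v),\qquad L^*:=\sup_vL(v),\qquad W^*:=\sum_vL(v)C(v),\\
W_n^{(\theta)}:=\sum_{|v|=n}L(v)^\theta,\qquad Z_n:=W_n^{(1)},\qquad m_n(\theta):=\E W_n^{(\theta)},
\end{gather*}
with $0^0:=0$. Iteration of \eqref{eq:FP} gives
\begin{equation}\label{eq:iter}
X(e)\eqd\sum_{|u|<n}L(u)C(u)+\sum_{|v|=n}L(v)X(v),
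\end{equation}
where $(X(v))_{|v|=n}$ is a copy of $X$ independent of the coefficients.

For $\theta\in[0,1]$, subadditivity of $x\mapsto x^\theta$ yields $m_{n+k}(\theta)\le m_n(\theta)m_k(\theta)$. We may therefore define
\begin{equation}\label{eq:m}
m(\theta):=\lim_{n\to\infty}m_n(\theta)^{1/n}=\inf_{n\ge1}m_n(\theta)^{1/n},\qquad m_*:=\inf_{0\le\theta\le1}m(\theta).
\end{equation}
Note that $m(1)=\E\sum_sT_s$, and that \eqref{A2} reads $m(0)>1$.

\begin{lemma}\label{lem:m}
The function $m$ is positive, log-convex and continuous on $[0,1]$. There is $\theta_*\in(0,1]$ such that $g(\theta):=m(\theta)^{1/\theta}$ is strictly decreasing on $(0,\theta_*]$ and non-decreasing on $[\theta_*,1]$.
\end{lemma}

\begin{proof}
Each $m_n$ is log-convex on $[0,2]$, and
\[
m_n(\theta)\ge|S^n|\min_s(\E T_s^\theta)^n,\qquad m_n(1)^{2-\theta}\le m_n(\theta)\,m_n(2)^{1-\theta}\qquad(0\le\theta\le1).
\]
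Since $m_n(2)\le\E Z_n^2\le(\E Z_1^2)^n$, these bounds give positivity and lower semicontinuity at $0$ and $1$. The rest of the first assertion follows from convexity. The second holds because $\log g$ is a convex function of $1/\theta$ and $g(0+)=\infty$.
\end{proof}

\begin{lemma}\label{lem:max}
If $\beta\in(0,1]$ and $m(\beta)\le1$, then $\Prob(L^*>t)\le t^{-\beta}$ for all $t>0$.
\end{lemma}

\begin{proof}
For $0<c<1$, the sum $\chi:=\sum_nc^nm_n(\beta)$ is finite. Let $\tau$ be the first generation containing a vertex $v$ with $L(v)>t$, and fix such a vertex in an $\A_\tau$-measurable way. Since $L(w)\ge tL(v,w)$, we get $\chi\ge\E[c^\tau;\tau<\infty]\,t^\beta\chi$. Divide by $\chi$ and let $c\uparrow1$.
\end{proof}

This argument was suggested by Swart's eigenmeasures for the contact process \cite{Sw}. The first equivalence in the next lemma is \cite[Theorem 3.1]{AM}, with the same proof.

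\begin{lemma}\label{lem:reduce}
{\rm(a)} If $0<\E C<\infty$, then
\[
\F(C,T)\ne\emptyset\iff W^*<\infty\text{ a.s.}\iff\sum_nZ_n<\infty\text{ a.s.}
\]
{\rm(b)} If $\F(0,T)$ has a non-trivial element, then $\sup_nZ_n<\infty$ a.s.
\end{lemma}

\begin{proof}
(a) If $W^*<\infty$ a.s., then $([W^*]_{(0,x)})_{x\in G}$ is a fixed point. Conversely, by \eqref{eq:iter} the marginal of every fixed point dominates $W^*$ stochastically. Next let $D_n:=\sum_{|v|=n}L(v)C(v)$. Since $\E e^{-tC}\le e^{-\delta(1\wedge t)}$, the quantity $\E[1-e^{-D_n}\,|\,\A_n]$ lies between two positive multiples of $1\wedge Z_n$. By L\'evy's conditional Borel--Cantelli lemma, the series $\sum D_n$ and $\sum Z_n$ a.s.\ converge or diverge together.

(b) Let $X$ be non-trivial and $d:=\frac12\E(1\wedge X(e))>0$. Every convex combination of the variables $1\wedge X(x)$ has mean $2d$, and hence exceeds $d$ with probability at least $d$. For $k\le n$, the right side of \eqref{eq:iter} equals $\sum_{|u|=k}L(u)X'(u)$, where $X'$ is a copy of $X$ independent of $\A_k$. Splitting according to the first $k$ with $Z_k>t$ gives $\Prob(X(e)>dt)\ge d\,\Prob(\max_{k\le n}Z_k>t)$. Let $n\to\infty$ and then $t\to\infty$.
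\end{proof}

\section{Criteria for the existence of fixed points}\label{sec:results}

If $m_*\le1$, let $\alpha\in(0,1]$ be the smallest solution of $m(\alpha)=1$. This is the characteristic exponent of $T$.

\begin{theorem}\label{thm:hom}
Assume \eqref{A1} and \eqref{A2}. Then $\F(0,T)$ has a non-trivial element if and only if $m_*\le1$. In this case there is a non-trivial fixed point with $\E X(e)^\theta<\infty$ for all $0<\theta<\alpha$, and every non-trivial fixed point has $\E X(e)^\theta=\infty$ for all $\theta\in(\alpha,1]$ with $m(\theta)\ne1$.
\end{theorem}

\begin{theorem}\label{thm:inhom}
Assume \eqref{A1}, \eqref{A2} and $0<\E C<\infty$.
\begin{itemize}
\item[\rm(a)] $\F(C,T)\ne\emptyset$ if and only if
\begin{equation}\label{eq:crit}
m_*<1\qquad\text{or}\qquad m_*=1<m(1).
\end{equation}
In this case $\F(C,T)$ is uncountable.
\item[\rm(b)] Let $C=1$ and $m_*\le1<m(1)$, and let $\beta\in(0,1)$ be the largest solution of $m(\beta)=1$. Then
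\[
\delta t^{-\beta}\le\Prob(W^*>t)\le Kt^{-\beta}\qquad(t\ge1).
\]
\end{itemize}
\end{theorem}

The next theorem expresses these criteria through the almost sure growth of $Z_n$, because $m_*-1$ has the sign of the number $F$ below.

\begin{theorem}\label{thm:free}
Assume \eqref{A1}, \eqref{A2} and $\E|\log T_s|^4<\infty$ for all $s$. Then
\[
\lim_{n\to\infty}\frac1n\log Z_n=F:=\min_{0<\theta\le1}\frac{\log m(\theta)}{\theta}\qquad\text{a.s.}
\]
Moreover, $n^{-1}\log\E Z_n^\theta$ tends to $\theta F$ for $0<\theta\le\theta_*$, and to $\log m(\theta)$ for $\theta_*\le\theta\le1$.
\end{theorem}

\section{Fractional moments and localization}\label{sec:moments}

Our variance bounds come from a standard martingale inequality.

\begin{lemma}\label{lem:BE}
Let $U$ be an integrable function of independent random elements $\xi_1,\xi_2,\dots$. Suppose that $0\le U_i\le U\le U_i+\Delta_i$, where $U_i$ is a function of $(\xi_j)_{j\ne i}$, and let $\mathcal G_i\supset\sigma(\xi_1,\dots,\xi_i)$ be $\sigma$-fields. Then, for $1<p\le2$,
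\[
\E|U-\E U|^p\le8\sum_i\E\big(\E[\Delta_i\,|\,\mathcal G_i]^p\big).
\]
\end{lemma}

\begin{proof}
The $i$th increment $D_i$ of the Doob martingale of $U$ equals that of $U-U_i$. Hence $\|D_i\|_p\le2\|\E[\Delta_i|\mathcal G_i]\|_p$. Now use the von Bahr--Esseen inequality $\E|\sum D_i|^p\le2\sum\E|D_i|^p$ for martingale differences \cite{vBE}.
\end{proof}

We always take for the $\xi_i$ the relevant vectors $T(v)$, listed generation by generation, and obtain $U_i$ by replacing $T(v)$ with $0$.

Let $\eta\ge0$ be a finitely supported function on generation $0$, extended to later generations by $\eta(v):=\sum_{|u|=0}\eta(u)L(u,v)$. For $0<\theta\le1$ put $R_n:=\sum_{|v|=n}\eta(v)^\theta$. Removing $T(v)$, where $|v|=k<n$, lowers $R_n$ by at most $\eta(v)^\theta\sum_sT_s(v)^\theta[W^{(\theta)}_{n-k-1}]_{vs}$. Conditioning on $\A_{k+1}$, we obtain
\begin{equation}\label{eq:forward}
\E|R_n-\E R_n|^p\le K\sum_{k=0}^{n-1}m_{n-k-1}(\theta)^p\ \E\sum_{|v|=k}\eta(v)^{\theta p}.
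\end{equation}
We also need the backward sums $\check W_n^{(\theta)}:=\sum_{|u|=-n}L(u,o)^\theta$ and $\check Z_n:=\check W_n^{(1)}$. By translation invariance, $\E\check W_n^{(\theta)}=m_n(\theta)$. Removing $T(v)$, where $-n\le|v|<0$, lowers $\check W_n^{(\theta)}$ by at most $L(v,o)^\theta[\check W_{n+|v|}^{(\theta)}]_v$. Listing the generations in decreasing order gives
\begin{equation}\label{eq:backward}
\E|\check W_n^{(\theta)}-m_n(\theta)|^p\le8\sum_{k=1}^nm_{n-k}(\theta)^p\,m_k(\theta p).
\end{equation}

\begin{lemma}\label{lem:regimes}
{\rm(a)} If $0<\sigma<\theta_*$, then with positive probability $W_n^{(\sigma)}\ge m(\sigma)^n/2$ for infinitely many $n$.

{\rm(b)} If $\theta_*\le\theta\le1$, then $(\E Z_n^\theta)^{1/n}$ and $(\E\check Z_n^\theta)^{1/n}$ tend to $m(\theta)$.
\end{lemma}

\begin{proof}
(a) Choose $p\in(1,2]$ with $\sigma p\le\theta_*$. By Lemma \ref{lem:m} there is $r$ with $m(\sigma p)^{1/p}<r<m(\sigma)$. As $r^{-n}m_n(\sigma)\to\infty$, infinitely many $n$ satisfy $m_{n-j}(\sigma)\le r^{-j}m_n(\sigma)$ for all $0\le j\le n$. For these $n$, \eqref{eq:forward} gives
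\[
\E\big|W_n^{(\sigma)}/m_n(\sigma)-1\big|^p\le K\sum_{k\ge0}r^{-p(k+1)}m_k(\sigma p)<\infty.
\]
By the Paley--Zygmund inequality, $\Prob(W_n^{(\sigma)}\ge m_n(\sigma)/2)\ge\delta$ for all these $n$. The claim follows since $m_n(\sigma)\ge m(\sigma)^n$.

(b) The upper bound holds because $Z_n^\theta\le W_n^{(\theta)}$, and the case $\theta=1$ is trivial. If $\theta>\theta_*$, choose $p\in(1,2]$ with $\sigma:=\theta/p\ge\theta_*$. Then $m(\sigma)^p\le m(\theta)$, so \eqref{eq:forward} gives $\E(W_n^{(\sigma)})^p\le e^{o(n)}m(\theta)^n$. From $W_n^{(\theta)}\le Z_n^{\theta-\sigma}W_n^{(\sigma)}$ and H\"older's inequality,
\[
m(\theta)^n\le m_n(\theta)\le(\E Z_n^\theta)^{1-1/p}\big(e^{o(n)}m(\theta)^n\big)^{1/p},
\]
which is the lower bound. It extends to $\theta_*<1$ on letting $\theta\downarrow\theta_*$ in the inequality $\E Z_n^\theta\le(\E Z_n^{\theta_*})^a(\E Z_n)^{1-a}$, $a=(1-\theta)/(1-\theta_*)$, after taking $n$th roots and $n\to\infty$. For $\check Z_n$, use \eqref{eq:backward} instead of \eqref{eq:forward}.
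\end{proof}

For $a>0$, call $\theta\in(0,1]$ \emph{$a$-expanding} if $\E\check Z_N^\theta>e^{aN}$ for some $N\ge1$. These exponents form an open subset of $(0,1]$. By Lemma \ref{lem:regimes}(b), it contains every $\theta\in[\theta_*,1]$ with $m(\theta)>e^a$. The reason for the name is that, for every initial configuration $\eta$,
\begin{equation}\label{eq:expand}
\E R_N\ge R_0\,\E\check Z_N^\theta.
\end{equation}
Indeed, for $|v|=N$, Jensen's inequality gives
\[
\eta(v)^\theta\ge\sum_{|u|=0}\eta(u)^\theta L(u,v)[\check Z_N]_v^{\theta-1}.
\]
The function $(u,v)\mapsto\E\big(L(u,v)[\check Z_N]_v^{\theta-1}\big)$ is invariant under the diagonal action of $G$. Hence its sum over $v$ equals its sum over $u$, which is $\E\check Z_N^\theta$.

Put
\[
M_\theta:=\sup_nW_n^{(\theta)},\qquad f(\theta):=\limsup_{n\to\infty}\frac1n\log W_n^{(\theta)}\qquad(\theta>0).
\]
The next lemma says that a large value of $W_n^{(\theta)}$ either produces a comparable value at a single vertex or keeps growing exponentially. A comparison of $\sup_nZ_n$ with $L^*$ by localization was obtained for the weak disorder phase on $\Z^d$ by Junk and Lacoin \cite{JL}.

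\begin{lemma}\label{lem:local}
If $\theta$ is $a$-expanding, there is $K$ such that for all $t,\varepsilon>0$
\[
\Prob\big(M_\theta>t,\ (L^*)^\theta\le\varepsilon t,\ f(\theta)<a\big)\le K\varepsilon\,\Prob(M_\theta>t).
\]
\end{lemma}

\begin{proof}
Fix $N$ with $\E\check Z_N^\theta>r:=e^{aN}$. A vertex of generation $k$ has at most $|S|^k$ ancestors in generation $0$. So \eqref{eq:forward} with $p=2$ gives $\Var R_N\le K\sum_{|u|=0}\eta(u)^{2\theta}$. By \eqref{eq:expand} and Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\Prob(R_N<rR_0)\le K\max_{|u|=0}\eta(u)^\theta/R_0.
\end{equation}
Let $\tau$ be the first $n$ with $W_n^{(\theta)}>t$, and put $\tau_j:=\tau+jN$. Let $B_j$ be the event that $\tau<\infty$ and
\[
W_{\tau_j}^{(\theta)}\ge r^jt,\qquad\max_{|v|=\tau_j}L(v)^\theta\le\varepsilon t,\qquad W_{\tau_{j+1}}^{(\theta)}<rW_{\tau_j}^{(\theta)}.
\]
The strong Markov property and \eqref{eq:cheb} give $\Prob(B_j)\le K\varepsilon r^{-j}\Prob(\tau<\infty)$. If $\tau<\infty$, $(L^*)^\theta\le\varepsilon t$ and no $B_j$ occurs, then $W_{\tau_j}^{(\theta)}\ge r^jt$ for all $j$, so $f(\theta)\ge a$. Summing over $j\ge0$ completes the proof.
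\end{proof}

\section{Necessity of $m_*\le1$}\label{sec:nec}

\begin{proposition}\label{prop:nec}
If $m_*>1$, then $\sup_nZ_n=\infty$ with positive probability.
\end{proposition}

\begin{proof}
Suppose that $\sup_nZ_n<\infty$ a.s. Then $L^*<\infty$ and $f(1)\le0$ a.s. Fix $0<a<\log m_*$. All exponents in $[\theta_*,1]$ are $a$-expanding, hence so are all exponents in $[\sigma,1]$ for some $\sigma\in(0,\theta_*)$. For such an exponent $\theta$, let $t\to\infty$ and then $\varepsilon\to0$ in Lemma \ref{lem:local}. This gives $\Prob(M_\theta=\infty,f(\theta)<a)=0$. Thus, almost surely,
\begin{equation}\label{eq:gap}
f(\theta)\notin(0,a)\quad\text{for all rational }\theta\in[\sigma,1].
\end{equation}
By Lemma \ref{lem:regimes}(a), $f(\sigma)>0$ with positive probability. On this event $f$ is finite on $(0,\infty)$, since
\[
\big(|S|^{-n}W_n^{(\sigma)}\big)^{\theta/\sigma}\le W_n^{(\theta)}\le|S|^n(L^*)^\theta.
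\]
Being an upper limit of convex functions, $f$ is then convex and continuous. As $f(\sigma)>0\ge f(1)$, it takes values in $(0,a)$ on an open subinterval of $[\sigma,1]$. This contradicts \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
We first recall why the limit exists. By Jensen's inequality $\E\log Z_n$ is superadditive, so $n^{-1}\E\log Z_n$ has a finite limit $F'$. For $k<n$, let $Z_{n,k}$ be $Z_n$ with all weights of generation $k$ replaced by $1$. Then $Z_n/Z_{n,k}$ is a convex combination of these weights, with coefficients independent of them. Since $(\log^-x)^4$ is convex and $(\log^+x)^4\le Kx$, we have $\E|\log(Z_n/Z_{n,k})|^4\le K$. The increments of the Doob martingale of $\log Z_n$ along $(\A_k)$ are therefore bounded in $L^4$. Burkholder's inequality gives $\E|\log Z_n-\E\log Z_n|^4\le Kn^2$, and so $n^{-1}\log Z_n\to F'$ a.s.

If $\lambda<g(\theta_*)=e^F$, Proposition \ref{prop:nec} applies to the weights $T/\lambda$ and gives $F'\ge\log\lambda$. Hence $F'\ge F$. On the other hand, for $0<\theta\le\theta_*$,
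\[
\exp(\theta\,\E\log Z_n)\le\E Z_n^\theta\le m_n(\theta_*)^{\theta/\theta_*}.
\]
This proves $F'=F$ and the assertion about these moments. The remaining moments are covered by Lemma \ref{lem:regimes}(b).
\end{proof}

\section{Capping}\label{sec:cap}

For $b,k>0$ we define a process $L_{b,k}$ with initial mass $b$ and cap $k$. In generation $0$ it equals $b\wedge k$ at $o$ and vanishes elsewhere. For $|w|\ge1$,
\[
L_{b,k}(w):=k\wedge I_{b,k}(w),\qquad I_{b,k}(w):=\sum_{(v,s):\,vs=w}L_{b,k}(v)T_s(v).
\]
We write $[L_{b,k}]_w$ for the same process started at $w$, regarded as a function on $\V$ that vanishes outside $w$ and its descendants. Put
\[
\bL_b:=L_{b,1},\qquad\bL:=\bL_1,\qquad H(b):=\E\,\#\{v:\bL_b(v)=1\}.
\]
Clearly $L_{b,k}=k\bL_{b/k}$, and $\bL_b$ is non-decreasing and concave in $b$. Moreover,
\begin{equation}\label{eq:capfree}
\bL_b\le bL,\quad\text{with equality if }bL^*\le1.
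\end{equation}
In particular, $L\le L^*\bL$ whenever $L^*<\infty$.

The advantage of capping over killing is that $x\mapsto k\wedge x$ is monotone and subadditive. For $b\le k\le l$ this gives
\begin{equation}\label{eq:decomp}
L_{b,l}\le L_{b,k}+\sum_{w:\,I_{b,k}(w)>k}\big[L_{I_{b,k}(w),\,l}\big]_w .
\end{equation}
To see this, suppose \eqref{eq:decomp} holds in the generation before $w$. By subadditivity, $L_{b,l}(w)$ is at most $l\wedge I_{b,k}(w)$ plus the values at $w$ of the processes started in earlier generations. If $I_{b,k}(w)\le k$, the first of these terms is $L_{b,k}(w)$. Otherwise it is the initial value of the process started at $w$.

Let $\varphi$ be concave and non-decreasing on $[0,\infty)$ with $\varphi(0)=0$, and let $0<c\le1$. To this pair we associate
\begin{equation}\label{eq:U}
U(b):=\sum_{|v|\ge0}c^{|v|}\varphi(\bL_b(v)),\qquad A(b):=\E U(b).
\end{equation}
The constants in the next two lemmas do not depend on $\varphi$, $c$ or $\rho\in(0,1]$.

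\begin{lemma}\label{lem:var}
If $A(b)\le\chi b^\rho$ for all $b\le1$, then
\[
\Var U(b)\le K\chi^2\,\E\sum_vc^{|v|}\bL_b(v)^{2\rho}.
\]
\end{lemma}

\begin{proof}
The hypothesis extends to $b>1$, where $A(b)=A(1)$. By the same induction as above, removing $T(v)$ lowers $\bL_b$ by at most $\sum_s[\bL_{b_s}]_{vs}$, where $b_s:=\bL_b(v)T_s(v)$. As $\varphi$ is subadditive, the resulting decrease of $U(b)$ has conditional mean, given $\A_{|v|+1}$, at most
\[
c^{|v|}\sum_sA(b_s)\le c^{|v|}\chi\,\bL_b(v)^\rho\sum_s(1+T_s(v)).
\]
Apply Lemma \ref{lem:BE} with $p=2$.
\end{proof}

\begin{lemma}\label{lem:levels}
Suppose that $H(b)\le K_0b^\rho$ for $b\le1$, and that
\begin{equation}\label{eq:peak}
\E\sum_vc^{|v|}\varphi(k\bL(v))\le k^\rho A(1)<\infty\qquad(0<k\le1).
\end{equation}
Then $A(b)\le K(1+|\log b|)\,b^\rho A(1)$ for $b\le1$, where $K$ depends only on $K_0$.
\end{lemma}

\begin{proof}
Put $A(b,k):=\E\sum_vc^{|v|}\varphi(L_{b,k}(v))$, so that \eqref{eq:peak} reads $A(k,k)\le k^\rho A(1)$. The variable $I_{b,k}(w)$ is independent of the weights of generations $|w|,|w|+1,\dots$. Hence \eqref{eq:decomp} gives, for $b\le k\le1/2$,
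\[
A(b,2k)\le A(b,k)+H(b/k)A(2k,2k)\le A(b,k)+2K_0b^\rho A(1).
\]
For $b=2^{-j}$, summing over $k=b,2b,\dots,1/2$ yields $A(b)\le(1+2K_0j)b^\rho A(1)$. The general case follows by monotonicity.
\end{proof}

\section{The case $m_*\le1<m(1)$}\label{sec:above}

\begin{proposition}\label{prop:above}
Let $m_*\le1<m(1)$, and let $\beta\in(0,1)$ be the largest solution of $m(\beta)=1$. Then, with constants depending on $\theta$,
\begin{itemize}
\item[\rm(a)] $\Prob\big(\sum_vL(v)^\theta>t\big)\le Kt^{-\beta/\theta}$ for $\beta<\theta\le1$ and $t>0$;
\item[\rm(b)] $\E\sum_v\bL_b(v)^\theta\le Kb^\beta$ for $\theta>\beta$ and $b\le1$;
\item[\rm(c)] $\Prob\big(\sum_vL(v)>t\big)\ge\delta t^{-\beta}$ for $t\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Since $g(\theta)>1=g(\beta)$ and $\theta>\beta$, we have $\theta>\theta_*$. So $\theta$ is $a$-expanding for some $a>0$. From $W_n^{(\theta)}\le(W_n^{(\beta)})^{\theta/\beta}$, Markov's inequality and the Borel--Cantelli lemma, $f(\theta)\le0$ a.s. Lemma \ref{lem:local} with a small fixed $\varepsilon$, followed by Lemma \ref{lem:max}, gives
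\begin{equation}\label{eq:Mtail}
\Prob(M_\theta>t)\le2\,\Prob\big((L^*)^\theta>\varepsilon t\big)\le Kt^{-\beta/\theta}.
\end{equation}

We pass from the supremum to the sum. Choose $N$ and $r$ with $\E\check Z_N^\theta>r>1$. Fix $0\le i<N$, put $Y_j:=W_{i+jN}^{(\theta)}$, and write $\E_j$ for conditional expectation given $\A_{i+jN}$. By \eqref{eq:expand} and Minkowski's inequality, $\E_jY_{j+1}\ge Y_j\E\check Z_N^\theta$ and $\E_jY_{j+1}^2\le KY_j^2$. Hence there is $B\ge1$ with $\E_j(Y_{j+1}\wedge BY_j)\ge rY_j$. Let $\tau$ be the first $j$ with $Y_j>t$. The process $Y_{j\wedge\tau}\wedge Bt$ has drift at least $(r-1)Y_j$ on $\{j<\tau\}$, so
\[
(r-1)\,\E\sum_{j<\tau}Y_j\le\E(M_\theta\wedge Bt)\le Kt^{1-\beta/\theta}.
\]
Therefore $\Prob(\sum_jY_j>t)\le\Prob(M_\theta>t)+t^{-1}\E\sum_{j<\tau}Y_j\le Kt^{-\beta/\theta}$. Combining the $N$ values of $i$ proves (a).

(b) We bound the mean by a smaller power of itself, using a second moment estimate in the spirit of the tree-graph inequalities of \cite{AN}. As $\bL_b\le1$, we may assume $\theta<1\wedge2\beta$. Then $q:=\beta/\theta\in(\frac12,1)$. Use \eqref{eq:U} with $\varphi(x)=x^\theta$ and $c<1$. Since $A(b)\le b^\beta\sum_nc^nm_n(\beta)$, the number
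\[
\chi:=\sup_{b\le1}b^{-\theta/2}A(b)
\]
is finite. Lemma \ref{lem:var} with $\rho=\theta/2$, together with $1\le\chi$ and $A(b)\le\chi$, gives $\E U(b)^2\le K_1\chi^2A(b)$. Put $k:=2K_1\chi^2$. From $U\le U\wedge k+U^2/k$ we get $A(b)\le2\E(U(b)\wedge k)$. Now $U(b)\le b^\theta\sum_vL(v)^\theta$, so (a) yields
\[
A(b)\le Kb^\beta\chi^{2(1-q)}\qquad(b\le1),
\]
with $K$ independent of $c$. Thus $\chi\le K\chi^{2(1-q)}$. As $2(1-q)<1$, this bounds $\chi$ uniformly in $c$. Let $c\uparrow1$ in the last display.

(c) Now take $\varphi(x)=x$ and $c=1$, so that $A(b)\le Kb^\beta$ by (b). Let $b,k\le1$ and apply \eqref{eq:decomp} with initial mass $bk$ and caps $k$ and $1$. By concavity $A(x)\le(x/k)A(k)$ for $x\ge k$, and $\E\sum_wI_{bk,k}(w)=m(1)kA(b)$. Since also $k\le A(k)$,
\[
A(bk)\le kA(b)+m(1)A(b)A(k)\le K_2A(b)A(k),\qquad K_2:=1+m(1).
\]
We claim that $K_2A(b)\ge b^\beta$ for all $b\le1$. Otherwise, submultiplicativity and monotonicity give $A(b)\le Kb^{\beta'}$ for some $\beta'>\beta$. If $bL^*>1$, then $\bL_b$ reaches its cap, so $\Prob(L^*>1/b)\le A(b)\le Kb^{\beta'}$. The first inequality in \eqref{eq:Mtail} then shows $\E M_\theta<\infty$ for $\beta<\theta<1\wedge\beta'$. This is impossible, since $\E M_\theta\ge m(\theta)^n\to\infty$.

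By Lemma \ref{lem:var} with $\rho=\beta$ and by (b), $\E U(b)^2\le Kb^\beta$. Write $\Sigma:=\sum_vL(v)$, so that $U(b)\le b\Sigma$. By (a) and the Cauchy--Schwarz inequality,
\[
\frac{b^\beta}{K_2}\le\E(b\Sigma\wedge\varepsilon)+\E[U(b);\,b\Sigma>\varepsilon]
\le K\varepsilon^{1-\beta}b^\beta+\big(Kb^\beta\,\Prob(\Sigma>\varepsilon/b)\big)^{1/2}.
\]
A small fixed $\varepsilon$ gives (c).
\end{proof}

\section{The case $m_*=m(1)=1$}\label{sec:one}

Here $(Z_n)$ is a non-negative martingale, with limit $Z_\infty$, and $\mu(s):=\E T_s$ is a probability measure. We use the familiar size-biased measure, cf.\ \cite{Ly}. It is the joint law $\hat\Prob$ of the weights and an infinite path from $o$ under which an event $B\in\A_n$ and an initial segment $\pi$ of length $n$ have probability $\E[T(\pi);B]$. Under $\hat\Prob$, the pairs formed by the weights of generation $k$ as seen from $\pi_k$ and by the step $s_{k+1}$ are i.i.d.

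We distinguish two cases according to the second moments. The first lemma extends weak disorder to the boundary of the $L^2$ region. For related results on $\Z^d$, see \cite{BGH,BS}.

\begin{lemma}\label{lem:weak}
If $m(1)=1$ and $m_n(2)\le1$ for all $n$, then $\Prob(Z_\infty>0)>0$.
\end{lemma}

\begin{proof}
We first show that $\max_x\mu^{*n}(x)$ decays faster than any power of $n$. The subgroup of $\Z\times G$ generated by the elements $(1,s)$ has exponential growth. It therefore satisfies, for every $d$, the Nash inequality
\[
\|\psi\|_2^{2+4/d}\le K_d\,\|\psi\|_1^{4/d}\,\mathcal E(\psi),\qquad
\mathcal E(\psi):=\sum_s\|\psi-\psi*\delta_{(1,s)}\|_2^2,
\]
for finitely supported $\psi$; see \cite[Chapter VI]{VSC} or \cite[Section 14]{Wo}. Let $\nu:=\frac12\delta_o+\frac12\sum_s\mu(s)\delta_{(1,s)}$. Then
\[
\|\psi\|_2^2-\|\psi*\nu\|_2^2=\tfrac12\sum_{u,v}\nu(u)\nu(v)\|\psi*\delta_u-\psi*\delta_v\|_2^2\ge K^{-1}\mathcal E(\psi).
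\]
Taking $\psi=\nu^{*n}$ and iterating gives $\|\nu^{*n}\|_2^2=O(n^{-d/2})$. The claim follows because $\nu^{*2n}(n,x)=\binom{2n}n4^{-n}\mu^{*n}(x)$.

An \emph{excursion} of length $n\ge1$ is a pair $(\pi,\pi')$ of $n$-step paths from $o$ with $\pi_n=\pi_n'$ and $\pi_k\ne\pi_k'$ for $0<k<n$. Let $q_n$ be the sum of $\E[T(\pi)T(\pi')]$ over these pairs, and put $q:=\sum_nq_n$. Let $h(s,t)$ be the probability that two independent $\mu$-walks started at $s$ and $t$ are ever at the same site at the same time, so $h(s,s)=1$. Then
\[
q_n\le K\max_x\mu^{*(n-1)}(x),\qquad q=\sum_s\E[T_sV_s],\qquad V_s:=\sum_tT_th(s,t).
\]
The sequence $m_n(2)$ is the renewal sequence generated by $(q_n)$, so our hypothesis forces $q\le1$. Splitting pairs of paths at their last common vertex gives $\E Z_n^2\le K\sum_jm_j(2)$. If $q<1$, the martingale is thus bounded in $L^2$ and we are done.

Let $q=1$. The $V_s$ are not all constant. For otherwise $q=\sum_{s,t}\mu(s)\mu(t)h(s,t)$ would be the probability that two walks from $e$ meet again, which is less than one because $\sum_n\|\mu^{*n}\|_2^2<\infty$. Define bounded functions of $T$ by
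\[
\gamma_s(T):=\arctan V_s-\mu(s)^{-1}\E[T_s\arctan V_s].
\]
Then $\E[T_s\gamma_s]=0$. Since $T_s>0$ and $\arctan$ is strictly increasing, $D:=\sum_s\E[T_s\gamma_sV_s]>0$. Choose $\varepsilon>0$ with $\varepsilon\sum_nnq_n<D$, and put
\[
\Gamma_j(\pi):=\sum_{k<j}\big(\gamma_{s_{k+1}}(T(\pi_k))-\varepsilon\big).
\]
Under $\hat\Prob$ this is a random walk with drift $-\varepsilon$. Fix $B$ with $\hat\Prob(\sup_j\Gamma_j\le B)\ge\frac12$. Let $Z_n'\le Z_n$ be the total weight of the $n$-step paths from $o$ with $\max_{j\le n}\Gamma_j(\pi)\le B$. Then $\E Z_n'\ge\frac12$.

As $q=1$, weighting by $T(\pi)T(\pi')$ defines a probability law for an excursion together with its weights. Let $\zeta_1,\zeta_2,\dots$ be independent copies of the terminal value of $\Gamma(\pi)$ under this law. They have moments of all orders. After the first step the two paths use different weight vectors, so $\E\zeta_1=D-\varepsilon\sum_nnq_n>0$. Split again at the last common vertex, keeping the constraint only for $\pi$ and only at that time. This gives
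\[
\E(Z_n')^2\le K\sum_{i\ge0}\Prob(\zeta_1+\dots+\zeta_i\le B)<\infty,
\]
the terms being $O(i^{-2})$ by a fourth moment bound. By the Paley--Zygmund inequality, $\Prob(Z_n\ge\frac14)\ge\delta$ for all $n$.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $m_*=m(1)=1$, and suppose that $m_N(2)>1$ for some $N$. Then
\begin{itemize}
\item[\rm(a)] there is $p\in(1,2)$ with $H(b)\le\E\sum_v\bL_b(v)^p\le Kb$ for all $b\le1$;
\item[\rm(b)] $\E\sum_v\bL(v)=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $p\in(1,2)$ and $B$ such that $r:=\E\sum_{|v|=N}(L(v)\wedge B)^p>1$. Put $y_n:=\E\sum_{|v|=n}\bL_b(v)^p$ and $z_n:=\E\sum_{|v|=n}\bL_b(v)$, so that $y_n\le z_n\le b$. For $|w|=n+N$ let
\[
\eta'(w):=\sum_{|v|=n}\bL_b(v)L(v,w),\qquad\eta''(w):=\sum_{|v|=n}\bL_b(v)\big(L(v,w)\wedge B\big).
\]
Both $\bL_b(w)$ and $\eta''(w)$ are at most $\eta'(w)$, and $\eta''(w)\le B|S|^N$. By the mean value theorem,
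\[
\eta''(w)^p\le\bL_b(w)^p+K\big(\eta'(w)-\bL_b(w)\big).
\]
Sum over $w$, take expectations and use the superadditivity of $x\mapsto x^p$. We obtain $ry_n\le y_{n+N}+K(z_n-z_{n+N})$. Summing over $n\le J$ gives $(r-1)\sum_{n\le J}y_n\le(1+K)Nb$ for every $J$.

(b) Use \eqref{eq:U} with $\varphi(x)=x$ and $c=1$, and suppose that $A(1)<\infty$. By (a) and Lemma \ref{lem:levels} with $\rho=1$, we have $A(b)\le Kb(1+|\log b|)$.

No mass is lost at a vertex $w$ with $bL(w)\le1$. So $\bL_b(v)$ is at least $b$ times the total weight of the paths from $o$ to $v$ that visit only such vertices. With $\tau_t:=\inf\{n:L(\pi_n)>t\}$, this means $A(b)\ge b\,\hat\E\tau_{1/b}$. Hence
\begin{equation}\label{eq:tau}
\hat\E\tau_t\le K(1+\log t)\qquad(t\ge1).
\end{equation}
Under $\hat\Prob$, the array $\log L(\pi_j,\pi_n)$ is superadditive, integrable, stationary and ergodic. Furthermore, $\hat\E\log L(\pi_n)=m_n'(1)\le0$, because $m_n(\theta)\ge1=m_n(1)$ for $\theta<1$. By Kingman's theorem, $\lim_nn^{-1}\log L(\pi_n)\le0$ holds $\hat\Prob$-a.s. Thus $\tau_t/\log t\to\infty$ a.s., and Fatou's lemma contradicts \eqref{eq:tau}.
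\end{proof}

\section{Construction of fixed points}\label{sec:construct}

Homogeneous fixed points will be obtained as limits of minimal solutions of inhomogeneous equations whose additive terms tend to zero in probability. The estimates for the capped process ensure that these solutions neither vanish nor escape to infinity.

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Necessity follows from Lemma \ref{lem:reduce}(b) and Proposition \ref{prop:nec}. Now let $m_*\le1$. If Lemma \ref{lem:weak} applies, then $([Z_\infty]_{(0,x)})_{x\in G}$ is a non-trivial fixed point with finite mean. Two cases remain. In each of them we choose exponents $\kappa$, $\beta$ and, for $j\ge1$, data $\rho_j,\varphi_j,c_j,C_j$. We write $U_j$, $A_j$ for the quantities \eqref{eq:U} built from $\varphi_j$ and $c_j$.

\smallskip\noindent
\textsc{Case 1.} \emph{Condition \eqref{eq:crit} holds.}
There is $\beta\in(0,1)$ with $m(\beta)\le1$ such that
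\[
H(b)\le\E\sum_v\bL_b(v)^\theta\le K_\theta b^\beta\qquad(\theta>\beta,\ b\le1).
\]
Indeed, if $m_*<1$, take any $\beta<1$ with $m(\beta)<1$ and use \eqref{eq:capfree}. Otherwise use Proposition \ref{prop:above}(b). Let
\[
\kappa:=\inf\Big\{\theta>0:\E\sum_v\bL(v)^\theta<\infty\Big\}\le\beta.
\]
We have $\alpha\le\theta_*$, since $g>1$ on $(0,\alpha)$ and $g(\alpha)=1$. So for $\sigma<\alpha$, Lemma \ref{lem:regimes}(a) shows that $\sum_vL(v)^\sigma=\infty$ with positive probability. As $L^*<\infty$ a.s.\ and $L\le L^*\bL$, it follows that $\kappa\ge\alpha$.

The function $\Phi(t):=\E\sum_v(1\wedge t\bL(v))$ is continuous and at most $Kt$. Let $0<\rho_j<\kappa$ increase to $\kappa$. The ratio $\Phi(t)/t^{\rho_j}$ tends to $0$ as $t\to0$. It is unbounded, for otherwise $\E\,\#\{v:\bL(v)\ge1/t\}\le Kt^{\rho_j}$ and hence $\kappa\le\rho_j$. We can therefore pick $t_j\ge j$ at which this ratio is at least $1$ and equals its maximum over $(0,t_j]$. Put $\varphi_j(x):=1\wedge t_jx$ and $c_j:=1$. Then \eqref{eq:peak} holds with $\rho_j$, and $A_j(1)=\Phi(t_j)\to\infty$. Let $C_j$ be independent of $T$, equal to $t_j$ with probability $1/A_j(1)$ and to $0$ otherwise.

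\smallskip\noindent
\textsc{Case 2.} \emph{Lemma \ref{lem:strong} applies.}
Put $\kappa=\beta=\rho_j:=1$ and $\varphi_j(x):=x$, and let $0<c_j<1$ increase to $1$. Then \eqref{eq:peak} is trivial, and $A_j(1)\to\infty$ by Lemma \ref{lem:strong}(b). Let $C_j:=1/A_j(1)$.

\smallskip
In both cases $\alpha\le\kappa\le\beta$, $m(\beta)\le1$ and $H(b)\le Kb^\kappa$, and $\E\sum_v\bL(v)^p<\infty$ for some $p<2\kappa$. By Lemma \ref{lem:levels}, for each $0<\rho<\kappa$ and all large $j$,
\begin{equation}\label{eq:Aj}
A_j(b)\le K_\rho\,b^\rho A_j(1)\qquad(b\le1).
\end{equation}
Lemma \ref{lem:var} with $\rho=p/2$ now gives $\Var U_j(1)\le KA_j(1)^2$. Hence, for all large $j$,
\begin{equation}\label{eq:PZ}
\Prob\big(U_j(1)\ge A_j(1)/2\big)\ge\delta.
\end{equation}

Let $X_j:=\sum_vc_j^{|v|}L(v)C_j(v)$, which is the variable $W^*$ for the coefficients $(C_j,c_jT)$. On $\{L^*\le t\}$ we have $L/t=\bL_{1/t}$. So Lemma \ref{lem:max} and \eqref{eq:Aj} give, for $t\ge1$ and large $j$,
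\begin{equation}\label{eq:tight}
\begin{split}
\Prob(X_j>t)&\le t^{-\beta}+\E\Big(1\wedge\sum_vc_j^{|v|}\bL_{1/t}(v)C_j(v)\Big)\\
&\le t^{-\beta}+\frac{A_j(1/t)}{A_j(1)}\le(1+K_\rho)t^{-\rho}.
\end{split}
\end{equation}
Further, $L\ge\bL$ and $1-e^{-x}\ge\frac12(1\wedge x)$. In both cases the conditional mean of $e^{-X_j}$ given all the $T(v)$ is therefore at most $\exp(-U_j(1)/(2A_j(1)))$. By \eqref{eq:PZ},
\begin{equation}\label{eq:nontriv}
\limsup_{j\to\infty}\E e^{-X_j}<1.
\end{equation}
The fields $([X_j]_{(0,x)})_{x\in G}$ belong to $\F(C_j,c_jT)$, and by \eqref{eq:tight} they are tight in the product topology of $[0,\infty)^G$. Let $X$ be a subsequential limit in law. Since $C_j\to0$ in probability and $c_j\to1$, we have $X\in\F(0,T)$. By \eqref{eq:nontriv}, $X$ is non-trivial. By \eqref{eq:tight}, it has moments of all orders below $\kappa\ge\alpha$.

Finally, let $X$ be any non-trivial fixed point with $\E X(e)^\theta<\infty$ for some $\theta\in(\alpha,1]$. Jensen's inequality and subadditivity, applied to \eqref{eq:iter}, give $\E Z_n^\theta\le1\le m_n(\theta)$ for all $n$. Thus $m(\theta)\ge1$. If $m(\theta)>1$, then $g(\theta)>g(\alpha)$ and so $\theta>\theta_*$. Lemma \ref{lem:regimes}(b) would then give $\E Z_n^\theta\to\infty$. Hence $m(\theta)=1$.
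\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inhom}]
Part (b) is contained in Proposition \ref{prop:above}. For (a), by Lemma \ref{lem:reduce}(a), we must decide when $\sum_nZ_n<\infty$ a.s.

If $m_*<1$, this holds because $\E\sum_vL(v)^\theta<\infty$ for some $\theta\in(0,1]$. If $m_*=1<m(1)$, it holds by Proposition \ref{prop:above}(a). If $m_*>1$, it fails by Proposition \ref{prop:nec}. Let $m_*=m(1)=1$. Then either Lemma \ref{lem:weak} applies and $\Prob(Z_\infty>0)>0$, or we are in Case 2 above. In the latter case $\sum_nZ_n\ge U_j(1)$ and $A_j(1)\to\infty$, so \eqref{eq:PZ} gives $\Prob(\sum_nZ_n=\infty)\ge\delta$.

It remains to produce uncountably many fixed points under \eqref{eq:crit}. As in \cite{AM}, we add homogeneous solutions to $W^*$. Let $X\in\F(0,T)$ be non-trivial. Place an independent copy of $X$ in generation $n$, and define it in earlier generations by $X(v)=\sum_sT_s(v)X(vs)$. The joint laws of these values and of the coefficients of generations below $n$ are consistent in $n$. Their extension to $\V$ is translation invariant, and under it the variables attached to generations $1,2,\dots$ are independent of the coefficients of generation $0$. Hence $([W^*]_{(0,x)}+\lambda X(0,x))_{x\in G}$ is in $\F(C,T)$ for each $\lambda\ge0$. These laws are distinct, since the Laplace transform of the marginal decreases strictly in $\lambda$.
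\end{proof}

\section{Applications}\label{sec:appl}

\begin{example}[The classical smoothing transform]
If $S$ freely generates a free semigroup, the descendants of $o$ form a tree and $m(\theta)=\E\sum_sT_s^\theta$. The homogeneous fixed points constructed above then have independent coordinates $X(s)$, $s\in S$, so their marginals solve \eqref{eq:classical}. Under \eqref{A1} we recover the existence theorem of \cite{DL}, as well as the finiteness of $W^*$ and the order of its tail in the critical case of \cite{AM,BK}.
\end{example}

\begin{example}[Smoothing and potlatch processes]
In Example \ref{ex:HL}, let $\E\xi^2<\infty$ and let $S$ generate $G$ as a semigroup. Here $m(1)=1$. So if $G$ has exponential growth, Theorem \ref{thm:hom} provides a non-trivial stationary law $X$ for every $\xi$ and $\mu$. The field $Y(x):=\sum_s\mu(s)X(xs)$ is then stationary for the potlatch process, in which each site $y$ multiplies its mass by $\xi(y)$ and sends the fraction $\mu(s)$ to $ys^{-1}$.

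If $\E X(e)<\infty$, the right side of \eqref{eq:iter} has conditional mean $Z_n\E X(e)$ given $\A_n$. Hence all non-trivial fixed points have infinite mean when $Z_\infty=0$ a.s. On groups of exponential growth, the answer to the question of Durrett and Liggett is therefore affirmative.

The growth condition cannot be dropped from Theorem \ref{thm:hom}. Suppose that $\E\xi\log\xi>-\sum_s\mu(s)\log\mu(s)$. Then $m(\theta)\le m_1(\theta)<1$ for $\theta$ slightly below $1$. If $G$ has subexponential growth, then $m(0)=1$, and log-convexity gives $m<1$ on $(0,1)$. Since $\E X(e)^\theta\le m_n(\theta)\E X(e)^\theta$, a fixed point with a finite moment of positive order must vanish. For such $\xi$ we conclude that \emph{the smoothing process has a non-trivial translation invariant stationary law with a finite moment of some positive order if and only if $G$ has exponential growth.}
\end{example}

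\begin{example}[Directed polymers and growing interfaces]
Theorem \ref{thm:free} covers Gaussian site or edge disorder at every temperature. It shows that the tree bounds of Comets and Vargas are asymptotically exact on every group of exponential growth. In particular, $F<0$ if and only if $m_n(\theta)<1$ for some $n$ and some $\theta\in(0,1]$. It also exhibits freezing: the growth rate of $\E Z_n^\theta$ is exactly linear on the non-empty interval $(0,\theta_*]$.

By Theorems \ref{thm:hom} and \ref{thm:free}, $\F(0,e^{-a}T)$ has a non-trivial element $X$ if and only if $a\ge F$. By \eqref{eq:FP}, the union over $s$ of the events $\{X(xs)>0\}$ has the same probability as each of them, so they coincide a.s. If $S^{-1}S$ generates $G$, then $X$ is a.s.\ either zero everywhere or positive everywhere, and conditioning on the second event gives a positive fixed point. Thus stationary interfaces exist at every temperature, and their speeds fill exactly the closed half-line $[F,\infty)$.
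\end{example}

\section{Concluding remarks}

The existence problem for \eqref{eq:FP} is settled here under \eqref{A1} and \eqref{A2}, with $\E C<\infty$. We have not described the whole set of fixed points, as was done for trees in \cite{ABM,AM}. One expects such a description to involve a boundary of the group. Positivity of the weights is a real restriction, since weights with values in $\{0,1\}$ would bring in the question whether critical oriented percolation on $G$ dies out. Finally, our results concern discrete time, and on groups of subexponential growth they say nothing about fixed points that have no moment of positive order.

\end{document}
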